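\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Advancing and receding solutions in periodic media]{Homogenization of advancing and receding solutions of the Bernoulli problem in periodic media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the one-phase Bernoulli problem $|Du|=Q(x/\e)$ outside a compact set $K$, where $Q$ is positive, Lipschitz and periodic. In the plane we prove that the least supersolution and the greatest subsolution converge as $\e\to0$, for every smooth $K$ and all but countably many boundary heights, and for every height when $K$ is star-shaped. This removes the convexity assumption of earlier work. In every dimension we prove that the endpoints of the pinning interval are continuous at totally irrational directions, which was known only in the plane. The convergence proof shows that an obstacle solution at one scale detaches from an obstacle produced at unrelated scales.
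\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K\subset\RR^n$, $n\ge2$, be the closure of a nonempty bounded open set with $C^2$ boundary. For $\lambda>0$ we consider compactly supported functions $u\ge0$ satisfying
\begin{equation}\label{eq:main}
\Delta u=0\ \text{ in }\{u>0\}\setminus K,\qquad |Du|=Q(x/\e)\ \text{ on }\partial\{u>0\},\qquad u=\lambda\ \text{ on }K.
\end{equation}
When $n=2$, the graph of $u$ models a liquid surface held at height $\lambda$ over $K$, and the free boundary is its contact line on a patterned solid. Our standing hypothesis is
\begin{equation}\tag{H}
Q:\RR^n\to[m_0,M_0]\ \text{ is Lipschitz and $\ZZ^n$-periodic},\qquad m_0>0.
\end{equation}

The pattern can pin the free boundary, so \eqref{eq:main} may have many solutions. Two are distinguished. The \emph{advancing solution} is the least supersolution, reached by spreading from a small wet set. The \emph{receding solution} is the greatest subsolution, reached by retreating from a large one. We ask whether they converge as $\e\to0$. They need not minimize the energy, so $\Gamma$-convergence does not answer this question.

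The large-scale slopes that the medium can support are described by
\begin{align*}
Q^*(\nu)&=\sup\{\alpha>0:\ \text{there is a plane-like supersolution of slope }\alpha\nu\},\\
Q_*(\nu)&=\inf\{\alpha>0:\ \text{there is a plane-like subsolution of slope }\alpha\nu\}.
\end{align*}
Here $\nu\in\mathbb S^{n-1}$, $\e=1$, and $v$ is \emph{plane-like of slope $p$} if it is Lipschitz in $\RR^n$ and $(p\cdot x-C)_+\le v\le(p\cdot x+C)_+$ for some $C$. The interval $[Q_*(\nu),Q^*(\nu)]\subset[m_0,M_0]$ is the \emph{pinning interval}.

Caffarelli and Lee \cite{CL} and Kim \cite{K} began the study of subsequential limits of pinned solutions. Feldman \cite{F} showed that $Q^*$ and $Q_*$ are semicontinuous and can jump at rational directions. For $n=2$ he proved their continuity at irrational directions, and he obtained the scaling limit of least supersolutions for convex data. That limit rests on a convex comparison principle, for which see \cite{FS,FP}. Without convexity, Feldman and Smart \cite{FS} proved convergence for strongly star-shaped planar data in a particular lattice model, whose effective slope they computed explicitly. More recent work treats dilute defects \cite{FK} and the variational properties of extremal solutions \cite{AFS}. To our knowledge, two questions have remained open for general $Q$: convergence for non-convex data, and continuity of the pinning interval for $n\ge3$. We answer the first in the plane, and the second in every dimension.

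\begin{theorem}[Proposition \ref{p:detach}, Section \ref{s:conv}]\label{t:A}
Let $n=2$. Let $u^\e_\lambda$ denote the advancing solutions of \eqref{eq:main}, or else the receding solutions.
\begin{enumerate}
\item[(a)] If $\lambda<\lambda'$, then $\limsup_{\e\to0}u^\e_\lambda\le\liminf_{\e\to0}u^\e_{\lambda'}$ in $\RR^2$.
\item[(b)] For all but countably many $\lambda$, $u^\e_\lambda$ converges uniformly as $\e\to0$.
\item[(c)] If $K$ is star-shaped, then $u^\e_\lambda$ converges uniformly for every $\lambda>0$.
\end{enumerate}
\end{theorem}

The set $K$ need not be connected in (a) and (b). By (a), convergence can fail only at a height where the monotone family of limits jumps. Such jumps occur even for constant $Q$, for instance when two wet regions merge \cite{FKP}.

For $\nu\in\mathbb S^{n-1}$ let
\[
V(\nu)=\{k\in\ZZ^n:\ k\cdot\nu=0\}^\perp
\]
be the smallest rational subspace containing $\nu$. We call $\nu$ \emph{totally irrational} if $V(\nu)=\RR^n$.

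\begin{theorem}[Proposition \ref{p:cont}, Corollary \ref{c:real}]\label{t:B}
Let $n\ge2$ and $\nu\in\mathbb S^{n-1}$.
\begin{enumerate}
\item[(a)] The restrictions of $Q^*$ and $Q_*$ to $V(\nu)\cap\mathbb S^{n-1}$ are continuous at $\nu$. In particular, $Q^*$ and $Q_*$ are continuous at every totally irrational direction.
\item[(b)] Let $u$ be a uniform limit of advancing solutions along a sequence $\e\to0$. Let $x_0\in\partial\{u>0\}$, and let $\phi$ be smooth with $\phi(x_0)=0$ and $D\phi(x_0)=\alpha\nu$, $\alpha>0$. If $\phi\le u$ near $x_0$, then $\alpha\le Q^*(\nu)$. If $\phi_+\ge u$ near $x_0$ and $\nu$ is totally irrational, then $\alpha\ge Q^*(\nu)$.
\end{enumerate}
\end{theorem}

The discontinuous examples of \cite{F} show that $V(\nu)$ cannot in general be replaced by $\RR^n$ in (a). The first inequality in (b) is known \cite{CL,K,F}. We do not prove convergence for non-convex data when $n\ge3$, and we do not decide what happens at the exceptional heights. Nor do we claim a pointwise effective law on facets, that is, on flat pieces of the free boundary with rational normal.

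\medskip
\noindent{\bf Main challenges and new ingredients}
\medskip

The usual route to convergence is a uniqueness theorem for the limit equation. Here the effective slope may be discontinuous, and we have no equation that determines the behavior of facets. We therefore compare solutions at two unrelated scales directly.

Our starting point is the approach of Gao and Kim \cite{GK} to forced mean curvature flow, which builds on the obstacle method of \cite{CSW,K}. They work with extremal solutions constrained by an obstacle and ask whether these detach from it. To compensate for missing regularity, they prove a local comparison principle from inf-convolutions and the Birkhoff ordering of lattice translates. We follow this scheme, with an obstacle made from a subsequential limit at a slightly different height. Once the obstacle solution detaches, it is an unconstrained barrier at \emph{every} small scale, and Theorem \ref{t:A}(a) follows.

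Two constructions are needed to exclude contact. At irrational normals we bend a Birkhoff family of plane-like barriers. Such a family may have gaps, and Feldman \cite{F} showed in the plane how to sew its members together where the gaps are thin. Lemma \ref{l:gap} shows by counting that, in any dimension, the thick parts of the gaps cannot form long chains in the directions of $V(\nu)$. This gives Theorem \ref{t:B}. The finite total volume of gaps plays a similar role in the differentiability of stable norms \cite{CGN}.

The main new step concerns contact along a facet (Proposition \ref{p:facet}). We take a barrier at one fixed scale and lengthen it to any finer scale by repeating pieces whose two ends almost agree, as in the pumping lemma for finite automata. We also extract from it a single microscopic step, and stack copies of that step into a staircase that leaves the facet at a macroscopic angle.

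\medskip
\noindent{\bf Outline of the paper}
\medskip

Section \ref{s:obs} introduces the obstacle solutions. Section \ref{s:bar} turns super- and subsolutions into barriers that can be glued. Section \ref{s:slopes} proves Theorem \ref{t:B}. Section \ref{s:lcp} contains the local comparison principle, and Section \ref{s:hom} deduces detachment and Theorem \ref{t:A}.

\section{Obstacle problems}\label{s:obs}

\subsection{Setup}

Smooth means $C^2$, and $\spt u$ is the closure of $\{u>0\}$.

\begin{definition}
A lower semicontinuous $u\ge0$ is a \emph{supersolution at scale $\e$} if it is superharmonic in $\{u>0\}$, and $|D\phi(x)|\le Q(x/\e)$ whenever a smooth $\phi$ touches $u$ from below at a zero $x$ of $u$.

An upper semicontinuous $u\ge0$ is a \emph{subsolution at scale $\e$} if it is subharmonic, and $|D\phi(x)|\ge Q(x/\e)$ whenever $x\in\spt u$, $\phi$ is smooth, $\phi(x)=0$, $D\phi(x)\neq0$ and $u\le\phi_+$ near $x$.
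\end{definition}

The scale is $1$ when it is not mentioned. Both notions are invariant under translation by $\e\ZZ^n$, and $u\mapsto tu(\cdot/t)$ changes the scale from $\e$ to $t\e$.

The advancing solution is the least supersolution $\RR^n\to[0,\lambda]$ equal to $\lambda$ in the interior of $K$. The receding solution is the greatest compactly supported, upper semicontinuous function $\RR^n\to[0,\lambda]$ that is a subsolution in $\RR^n\setminus K$. We use the following standard consequences of Perron's method and radial barriers; see \cite{C,CS,O,F}.
\begin{enumerate}
\item[(F1)] The lower semicontinuous envelope of an infimum of supersolutions is a supersolution. The upper semicontinuous envelope of a locally bounded supremum of subsolutions is a subsolution.
\item[(F2)] A continuous supersolution in $\RR^n$ that is harmonic in its positivity set has Lipschitz constant at most $C(n)M_0$.
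\item[(F3)] The advancing and receding solutions exist and equal $\lambda$ on $K$. Their Lipschitz constants and supports are bounded independently of $\e$. There is a continuous compactly supported $\zeta_\lambda:\RR^n\to[0,\lambda]$, equal to $\lambda$ on $K$, that is a subsolution in $\RR^n\setminus K$ at every scale.
\end{enumerate}

\begin{definition}
Let $O\supset K$ be bounded and open. The \emph{advancing obstacle solution} is the least lower semicontinuous function $\RR^n\to[0,\lambda]$ that equals $\lambda$ in the interior of $K$, vanishes outside $O$, and is a supersolution in $O$.

The \emph{receding obstacle solution} is the greatest compactly supported, upper semicontinuous function $\RR^n\to[0,\lambda]$ that is subharmonic in $\RR^n\setminus K$ and is a subsolution in $\RR^n\setminus\overline O$.
\end{definition}

Both exist by (F1). The first class contains $\lambda\mathbf 1_O$. The second contains $\zeta_\lambda$, and comparison with radial harmonic functions of small slope confines its members to a fixed ball.

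\subsection{Properties}

In this subsection $D$ is bounded and open, with $\overline D\cap K=\emptyset$. Advancing solutions $u^\e$, with or without an obstacle, are \emph{locally minimal}: if $W$ is a continuous supersolution at scale $\e$ near $\overline D$ and $W\ge u^\e$ near $\partial D$, then $W\ge u^\e$ in $D$. Indeed, replacing $u^\e$ by $\min(u^\e,W)$ in $D$ gives a competitor. In the same way, receding solutions are \emph{locally maximal} with respect to subsolutions.

\begin{definition}
Let $\phi$ be smooth near $\overline D$, with $\partial_\nu\phi>0$ for some fixed direction $\nu$. We call $\phi$ \emph{super-realizable} (resp.\ \emph{sub-realizable}) if, for every small $\e$, there is a continuous supersolution (resp.\ subsolution) $W^\e$ at scale $\e$, on a fixed neighborhood of $\overline D$, with
\[
(\phi-o(1))_+\le W^\e\le(\phi+o(1))_+\qquad\text{uniformly as }\e\to0.
\]
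\end{definition}

This property is preserved by translations and by $\phi\mapsto t\phi(\cdot/t)$. Below, $\limsup^*$ and $\liminf_*$ are the half-relaxed limits, taken as $\e\to0$ or along a sequence.

\begin{lemma}\label{l:test}
\begin{enumerate}
\item[(a)] Let $u^\e$ be locally minimal and $u=\limsup^*u^\e$. Let $A$ be the set of limit points, as $\e\to0$, of points $x_\e$ with $u^\e(x_\e)>0$. Then $u=0$ outside $A$, and $u$ is subharmonic outside $K$. If $\phi$ is super-realizable and $\phi>u$ on $A\cap\partial D$, then $\phi>0$ on $A\cap D$.
\item[(b)] Let $u^\e$ be locally maximal and $u=\liminf_*u^\e$. Then $u$ is superharmonic in $\{u>0\}\setminus K$. If $\phi$ is sub-realizable and $\phi<u$ on $\{\phi\ge0\}\cap\partial D$, then $u>0$ on $\{\phi\ge0\}\cap D$.
\end{enumerate}
\end{lemma}

\begin{proof}
A positive superharmonic (resp.\ subharmonic) function is a supersolution (resp.\ subsolution) at every scale. Testing with such functions gives the claims about $\Delta u$.

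In (a), for small $c>0$ the function $\phi(\cdot-c\nu)$ satisfies the same hypotheses. Its realizations satisfy $W^\e\ge u^\e$ near $\partial D$ for small $\e$. Otherwise there would be $x_\e\to x\in\partial D$ with $u^\e(x_\e)>W^\e(x_\e)\ge0$, so that $x\in A$ and $u(x)\ge\phi(x-c\nu)$. Thus $u^\e\le W^\e$ in $D$, and $A\cap D\subset\{\phi(\cdot-c\nu)\ge0\}\subset\{\phi>0\}$. In (b) the same argument gives $u\ge\phi(\cdot+c\nu)$ in $D$.
\end{proof}

\section{Inf-convolution and barriers}\label{s:bar}

\subsection{Concepts and properties}

We spread the free boundary condition over a range of levels, so that it survives small perturbations. Throughout, $0<\tau\le\min(1,m_0/2)$.

\begin{definition}
A locally Lipschitz $w\ge0$ is an \emph{upper $\tau$-barrier} if, whenever a smooth $\phi$ touches $w$ from below at a point $x$ with $w(x)>0$,
\[
\Delta\phi(x)\le0,\qquad\text{and}\qquad |D\phi(x)|\le Q(x)-\tau\ \text{ if } w(x)<\tau .
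\]
For a \emph{lower $\tau$-barrier} we test from above, and the inequalities are $\Delta\phi(x)\ge0$ and $|D\phi(x)|\ge Q(x)+\tau$.
\end{definition}

These local conditions persist when $\tau$ decreases. By the usual stability of viscosity inequalities, they are preserved by lattice translations, by locally uniform limits of equi-Lipschitz sequences, and by infima (resp.\ finite-valued suprema) of equi-Lipschitz families.

\begin{lemma}\label{l:basic}
\begin{enumerate}
\item[(i)] If $w$ is a lower $\tau$-barrier, $x\in\spt w$ and $w<\tau$ on $\overline B_\rho(x)$, then $\max_{\overline B_\rho(x)}w\ge w(x)+\rho\min_{\overline B_\rho(x)}Q$.
\item[(ii)] If $w$ is an upper (resp.\ lower) $\tau$-barrier, then $(w-\tau/2)_+$ is a supersolution (resp.\ subsolution).
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By approximation assume $w(x)>0$, and put $q=\min_{\overline B_\rho(x)}Q$. The function $w-q(|\cdot-x|^2+\eta^2)^{1/2}$ attains its maximum over $\overline B_\rho(x)$ at a point where $w>0$. By the gradient condition, this point is on the boundary. Let $\eta\to0$.

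(ii) Only free boundary points need checking, and there $w(x)=\tau/2$. An upper barrier has Lipschitz constant less than $Q(x)$ near such a point. For a lower barrier, use (i) with $\rho\to0$.
\end{proof}

\begin{proposition}\label{p:thick}
Given $\gamma\in(0,1)$ and $\Lambda_0$, there are $\tau$ and $\Lambda$ with the following property. Let $v$ be $\Lambda_0$-Lipschitz in an open set $U$, and let $U'=\{\dist(\cdot,U^c)>1\}$.
\begin{enumerate}
\item[(a)] If $v$ is a supersolution, there is a $\Lambda$-Lipschitz upper $\tau$-barrier $w$ in $U'$ with $|w-\gamma v|\le\Lambda$.
\item[(b)] If $v$ is a subsolution, there is a $\Lambda$-Lipschitz lower $\tau$-barrier $w$ in $U'$ with $|w-v/\gamma|\le\Lambda$. Its support contains $U'\cap\spt v$ and lies within distance $1$ of $\spt v$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $\delta\in(0,1/2)$ with $\gamma<(1-\delta)^3$. Choose $r<1/10$ so that $|Q(y)/Q(x)-1|\le\delta$ for $|x-y|\le2r$. Let $\Gamma(|x|)$ be the radial harmonic function with $\Gamma(r)=0$ and $\Gamma'(r)=1$. Take $c>0$ so small that $m_0|\Gamma(t)|\le2c$ implies $|t-r|\le r/2$ and $|\Gamma'(t)-1|\le\delta$.

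(a) Put $Z=\{v=0\}$ and
\[
w_0(x)=\begin{cases}
c+\min_{\overline B_r(x)}v,&\dist(x,Z)\ge r,\\[2pt]
\big(c+\inf_{y\in Z}(1+\delta)Q(y)\Gamma(|x-y|)\big)_+,&\dist(x,Z)\le r.
\end{cases}
\]
Both formulas give $c$ at distance $r$, and $w_0$ is Lipschitz. Where $\dist(x,Z)>r$, it is superharmonic and at least $c$. Where $\dist(x,Z)<r$ and $w_0(x)>0$, a test function from below also touches one of the radial functions from below. Hence $\Delta\phi(x)\le0$ and $|D\phi(x)|\le(1+\delta)^3Q(x)$.

No smooth $\phi$ touches $w_0$ from below at a point $x$ with $\dist(x,Z)=r$. To see this, let $y\in Z$ be nearest to $x$. For $y'$ near $y$, both formulas give $w_0(y'+x-y)\le c+v(y')$. The supersolution condition at $y$ then gives $|D\phi(x)|\le Q(y)$. But moving from $x$ toward $y$ in the second formula gives $|D\phi(x)|\ge(1+\delta)Q(y)$. Thus $w=\gamma w_0$ works for small $\tau$.

(b) Put $P=\spt v$ and
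\[
w_0(x)=\begin{cases}
c+\max_{\overline B_r(x)}v,&\dist(x,P)\le r,\\[2pt]
\big(c-\inf_{y\in P}(1-\delta)Q(y)\Gamma(|x-y|)\big)_+,&\dist(x,P)\ge r.
\end{cases}
\]
Away from distance $r$ we argue as before, and get $|D\phi|\ge(1-\delta)^3Q$ where $0<w_0<c$. Suppose that $\phi$ touches $w_0$ from above at $x$, with $\dist(x,P)=|x-y|=r$ and $y\in P$. Then $\phi(\cdot+x-y)-c\ge v$ on $P$ near $y$, so $|D\phi(x)|\ge Q(y)$. (A vanishing gradient is excluded by adding a small positive multiple of $|\cdot-x|-r$.) On the other hand, $w_0\ge c-(1-\delta)Q(y)\Gamma(|\cdot-y|)_+$ near $x$, so $|D\phi(x)|\le(1-\delta)Q(y)$. This is impossible, and $w=w_0/\gamma$ works.
\end{proof}

\subsection{Gluing}

\begin{definition}
A function $w\ge0$, possibly discontinuous, is an upper (resp.\ lower) $\tau$-barrier \emph{up to error $\sigma$} on a set $L$ if there are equi-Lipschitz upper (resp.\ lower) $\tau$-barriers $w_y$ in $B_2(y)$, for $y\in L$, with $|w-w_y|\le\sigma$ in $B_2(y)$.
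\end{definition}

An approximate barrier in a layer of bounded thickness is enough to produce an exact super- or subsolution.

\begin{proposition}\label{p:glue}
Given $\tau$, $\mu>1$ and $B\ge1$, there are $H$, $C$ and $\sigma\in(0,1)$ with the following property. Let $\phi$ be smooth in an open set $U$, with $B^{-1}\le|D\phi|\le B$ and $|\Delta\phi|\le\sigma$. Put $L=\{|\phi|<H\}$.
\begin{enumerate}
\item[(a)] Suppose that $\Delta\phi\le0$, that $w$ is an upper $\tau$-barrier up to error $\sigma$ on $L$, and that
\[\mu\phi-B\le w\le B(\phi+B)_+\quad\text{on }L.\]
Then there is a supersolution $W$ in $U$, with bounded gradient, such that $(\phi-C)_+\le W\le(\phi+C)_+$.
\item[(b)] Suppose that $\Delta\phi\ge0$, that $w$ is a lower $\tau$-barrier up to error $\sigma$ on $L$, and that
\[\phi/B-B\le w\le(\phi/\mu+B)_+\quad\text{on }L.\]
Then there is a subsolution $W$ with the same bounds.
\end{enumerate}
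\end{proposition}

\begin{proof}
We take $H$ large in terms of $\mu$ and $B$, and then $\sigma$ small. For $y\in L$ set
\[
\omega_y(x)=\sigma\big(12+6nB^2\phi(x)^2-3|x-y|^2\big),\qquad x\in L\cap B_2(y).
\]
For small $\sigma$ we have $\Delta(\phi^2)\ge B^{-2}$ on $L$. Consequently $\Delta\omega_y\ge0$, $0\le\omega_y\le\tau/4$ and $|D\omega_y|\le\tau/2$.

(a) Each $(w_y-\omega_y)_+$ is an upper $\tau/2$-barrier. Define
\[
\tilde w(x)=\inf_{y\in L\cap B_2(x)}(w_y(x)-\omega_y(x))_+ ,\qquad x\in L.
\]
Since $|w_y(x)-w_x(x)|\le2\sigma$, a point $y$ with $|y-x|\ge1$ does no better than $y=x$. Locally, then, $\tilde w$ is the infimum of a fixed family, and so it is an upper $\tau/2$-barrier. Also $w-1\le\tilde w\le w$.

Let $\phi_1=\phi+B(B+1)+1$. Then $\tilde w<\phi_1$ on $\{0<\phi<1\}$, and $\tilde w>\phi_1$ on $\{H-1<\phi<H\}$ when $H$ is large. Moreover $\tilde w=0$ where $\phi\le-B$. Define $W'$ to be
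\[
0\ \text{ on }\{\phi\le-B\},\quad \tilde w\ \text{ on }\{-H<\phi<1\},\quad \min(\tilde w,\phi_1)\ \text{ on }\{0<\phi<H\},\quad\phi_1\ \text{ on }\{\phi>H-1\}.
\]
These formulas agree on overlaps. As $\phi_1$ is superharmonic and exceeds $1$ where it is used, $W'$ is an upper $\tau/2$-barrier. Take $W=(W'-\tau/4)_+$ and apply Lemma \ref{l:basic}.

(b) Use $\tilde w=\sup_y(w_y+\omega_y-\tau/2)_+$. It is a lower $\tau/2$-barrier with $w-1\le\tilde w\le w$, and it vanishes where $\phi\le-\mu B$. Let $\phi_1=\phi-B(B+3)$. Then $\tilde w>\phi_1$ on $\{1<\phi_1<2\}$, and $\tilde w<\phi_1$ on $\{H-1<\phi<H\}$. Use $\max(\tilde w,\phi_1)$ between these two sets and conclude as in (a).
\end{proof}

\section{Advancing and receding slopes}\label{s:slopes}

\subsection{The Birkhoff property}

\begin{definition}
An \emph{upper} (resp.\ \emph{lower}) \emph{family of slope $\alpha\nu$} is an equi-Lipschitz family $(F_t)_{t\in\RR}$ of upper (resp.\ lower) $\tau$-barriers in $\RR^n$ that is nondecreasing in $t$ and satisfies
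\[
F_t(x+k)=F_{t+k\cdot\nu}(x),\qquad k\in\ZZ^n .
\]
We also require that, for some $B$ and with $\rho=x\cdot\nu+t$,
\[
\alpha(\rho-B)_+\le F_t\le B(\rho+B)_+\qquad\big(\text{resp. }\ B^{-1}(\rho-B)_+\le F_t\le\alpha(\rho+B)_+\big).
\]
\end{definition}

\begin{lemma}\label{l:growth}
Let $W\not\equiv0$ be a lower barrier in $\RR^n$ with $W\le C(x\cdot\nu+C)_+$. Then there are $c>0$ and $C'$ such that $\sup_{x\cdot\nu=z}W\ge cz-C'$ for all $z$.
\end{lemma}

\begin{proof}
$W$ is subharmonic and bounded on slabs, so the supremum is a convex function of $z$ by the three lines theorem. It vanishes for very negative $z$, but not identically.
\end{proof}

The next construction, an infimum over lattice translates, follows \cite{CL,K,F}.

\begin{proposition}\label{p:family}
Let $v_j\to v$ uniformly near $x_0$, with $v_j$ equi-Lipschitz, and let $\e_j\to0$. Let $\phi$ be smooth, with $\phi(x_0)=v(x_0)=0$ and $D\phi(x_0)=\alpha\nu$, $\alpha>0$. Let $0<\gamma<1$.
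\begin{enumerate}
\item[(a)] If $v_j$ is a supersolution at scale $\e_j$ and $\phi\le v$ near $x_0$, there is an upper family of slope $\gamma\alpha\nu$.
\item[(b)] Suppose that $v_j$ is a subsolution at scale $\e_j$, that $\spt v_j$ converges locally in the Hausdorff sense to $P\ni x_0$, and that $v\le\phi$ on $P$ near $x_0$. Then there is a lower family of slope $\gamma^{-1}\alpha\nu$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Proposition \ref{p:thick}, with some $\gamma_1\in(\gamma,1)$, to $v_j(\e_j\cdot)/\e_j$. This gives barriers $w_j$. Write $\hat w_j=\e_jw_j(\cdot/\e_j)$.

(a) Let $\psi=\gamma\phi+C\phi^2-|x-x_0|^2$, with $C$ so large that $\Delta\psi>0$ near $x_0$. Then $\gamma_1v-\psi$ has a strict local minimum at $x_0$. So $\hat w_j-\psi$ has a minimum over a fixed small ball at a point $y_j\to x_0$. Since $\Delta\psi>0$, we have $\hat w_j(y_j)=0$. Translate $w_j$ by a lattice point near $y_j/\e_j$ and pass to a limit. We obtain a $\Lambda$-Lipschitz upper barrier $W$ in $\RR^n$ and a point $y$ with
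\[
W(y)=0,\qquad W(x)\ge\gamma\alpha(x-y)\cdot\nu .
\]
Set $F_t(x)=\inf\{W(x+k):k\in\ZZ^n,\ k\cdot\nu\ge t\}$. This family is monotone, has the required behavior under translations, and satisfies the lower bound. There is an admissible $k$ with $|x+k-y|\le|\rho|+C$, so $F_t\le\Lambda(|\rho|+C)$. Finally, on $\{\rho<0\}$ replace $F_t$ by its minimum with $\frac{m_0}2(\rho+C')_+$. Here $C'$ is so large that nothing changes on $\{-1<\rho<0\}$. This gives the upper bound and preserves the other properties.

(b) Use $\psi=\gamma^{-1}\phi-C\phi^2+|x-x_0|^2$, and maximize $\hat w_j-\psi$ over $\spt\hat w_j$ in a small closed ball. The maximum points $y_j$ tend to $x_0$, and $\hat w_j(y_j)=0$. The limit $W$ satisfies $W\le\gamma^{-1}\alpha((x-y)\cdot\nu)_+$, and $W\not\equiv0$ by Lemma \ref{l:basic}(i). Set $F_t(x)=\sup\{W(x+k):k\cdot\nu\le t\}$. Every point of the plane $\{x'\cdot\nu=\rho-\sqrt n\}$ is within $\sqrt n$ of an admissible point $x+k$. Lemma \ref{l:growth} and the Lipschitz bound therefore give the lower bound on $F_t$.
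\end{proof}

\subsection{Irrational directions}

Let $\pi$ be the orthogonal projection onto $V(\nu)$. The group $\pi\ZZ^n$ is discrete, and $k\cdot\nu=\pi k\cdot\nu\ne0$ whenever $k\in\ZZ^n$ and $\pi k\neq0$.

\begin{lemma}[Localization of gaps]\label{l:gap}
Let $(F_t)$ be an upper or lower family in the direction $\nu$, and let $\sigma,H>0$. There are $h\in(0,1)$ and $R$ such that the following holds for every $t$. Each connected component of the open $4$-neighborhood of
\[
G_t=\{x:\ |x\cdot\nu+t|\le H,\ \ F_{t+h}(x)-F_t(x)>\sigma\}
\]
has an image under $\pi$ of diameter at most $R$.
\end{lemma}

\begin{proof}
Given $R$, choose $h<1$ smaller than $|k\cdot\nu|$ for all $k\in\ZZ^n$ with $0<|\pi k|\le R+9$. Suppose that $x_1,\dots,x_N\in G_t$ satisfy
\begin{equation}\label{eq:sep}
2\le|\pi(x_i-x_{i'})|\le R+8\qquad(i\ne i').
\end{equation}
We claim that $N\le N_0$, for an integer $N_0$ independent of $R$, $h$ and $t$.

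Let $\Lambda$ be the Lipschitz constant of the family. Divide $[0,1)^n$ into cubes of diameter at most $\min(1,\sigma/(4\Lambda))$. Fix one cube and a point $y$ in it. Consider the indices $i$ for which $x_i-k_i$ lies in this cube for some $k_i\in\ZZ^n$. The monotone function $t'\mapsto F_{t'}(y)$ increases by at least $\sigma/2$ on each interval
\[
[\,t+k_i\cdot\nu,\ t+k_i\cdot\nu+h\,].
\]
These intervals are disjoint by the choice of $h$. On them $y\cdot\nu+t'\le H+2$, so $0\le F_{t'}(y)\le C(H)$. There are thus at most $2C(H)/\sigma$ indices for each cube, which proves the claim.

Now take $R=20N_0$. Suppose that a component has a projection of diameter greater than $R$, and fix a point $x_0$ in it. By connectedness, for each $i=0,\dots,N_0$ it contains a point $x$ with $|\pi(x-x_0)|=10i$. Choosing a point of $G_t$ within distance $4$ of each gives $N_0+1$ points satisfying \eqref{eq:sep}, a contradiction.
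\end{proof}

\begin{proposition}[Bending]\label{p:bend}
Suppose there is an upper family of slope $\alpha\nu$, and let $0<\alpha'<\alpha$. There are $\eta>0$ and $C$ with the following property. If $\phi$ is smooth in a convex open set $U$ and
\[
D\phi\in V(\nu),\qquad|D\phi/\alpha'-\nu|\le\eta,\qquad-\eta\le\Delta\phi\le0,
\]
then there is a Lipschitz supersolution $W$ in $U$ with $(\phi-C)_+\le W\le(\phi+C)_+$. The same holds for lower families and subsolutions, with $\alpha'>\alpha$ and $0\le\Delta\phi\le\eta$.
\end{proposition}

\begin{proof}
The function $t(x)=\phi(x)/\alpha'-x\cdot\nu$ satisfies $|t(x)-t(x')|\le\eta|\pi(x-x')|$. Extend it to $\RR^n$ with the same property. Whenever $|\tilde t-t|\le1$, the function $w(x)=F_{\tilde t(x)}(x)$ satisfies the growth bounds of Proposition \ref{p:glue}, with $\mu$ and $B$ independent of $\phi$ and of $\eta\le1/2$. Let $H,\sigma$ be given by that proposition. It suffices to choose $\tilde t$ so that $w$ is a barrier up to error $\sigma$ on $\{|\phi|<H\}$.

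Take $h,R$ from Lemma \ref{l:gap}, with $H/\alpha'+5$ in place of $H$. Assume $\eta\le\sigma$ and $\eta(R+4)\le h/10$. For $i\in\ZZ$, let $E_i$ be the union of $\{t\ge(i+\frac12)h\}$ with all components of the $4$-neighborhood of $G_{ih}$ that meet this set. Then
\[
\{t\ge(i+\tfrac12)h\}\subset E_i\subset\{t\ge(i+\tfrac25)h\}.
\]
Put $\tilde t=(i+1)h$ on $E_i\setminus E_{i+1}$, so that $|\tilde t-t|\le h$.

Let $|\phi(y)|<H$. The ball $B_2(y)$ meets both $E_i$ and its complement for at most one $i$. If there is no such $i$, then $\tilde t$ is constant on the ball. If there is one, then $\tilde t\in\{ih,(i+1)h\}$ on the ball. In that case the ball misses $G_{ih}$: otherwise it would lie in one component of the $4$-neighborhood, and each component is contained in $E_i$ or disjoint from it. Hence $|w-F_{ih}|\le\sigma$ on $B_2(y)$.
\end{proof}

\subsection{Continuity}

\begin{proposition}\label{p:cont}
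Every $\alpha\in(0,Q^*(\nu))$ admits an upper family of slope $\alpha\nu$, and every $\alpha>Q_*(\nu)$ admits a lower family. Moreover, Theorem \ref{t:B}(a) holds.
\end{proposition}

\begin{proof}
Let $\nu_j\to\nu$ and $0<\alpha<\limsup Q^*(\nu_j)$. Along a subsequence there are plane-like supersolutions $v_j$ of slope $\alpha\nu_j$, with constants $C_j$. In its positivity set, replace $v_j$ by its greatest harmonic minorant. The result is still a supersolution. It has the same bounds, since $(\alpha\nu_j\cdot x-C_j)_+$ is subharmonic. By (F2), the $v_j$ are now equi-Lipschitz.

Choose $\e_j\to0$ with $\e_jC_j\to0$. Then $\e_jv_j(\cdot/\e_j)\to\alpha(x\cdot\nu)_+$, and Proposition \ref{p:family} gives upper families of every slope below $\alpha$. The case $\nu_j=\nu$ proves the first assertion. Proposition \ref{p:bend} with $\phi=\alpha'x\cdot\nu$ gives $Q^*(\nu)\ge\alpha$, so $Q^*$ is upper semicontinuous.

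Conversely, let $\alpha'<Q^*(\nu)$. For a unit vector $\nu'\in V(\nu)$ close to $\nu$, Proposition \ref{p:bend} applies to $\phi=\alpha'x\cdot\nu'$. Hence $Q^*(\nu')\ge\alpha'$.

For $Q_*$ only the Lipschitz normalization changes. Replace a plane-like subsolution $v$ of slope $\alpha\nu$ by
\[
\tilde v(x)=\sup_y\,(v(y)-\Lambda|x-y|)_+,\qquad\Lambda=\alpha+M_0.
\]
This function is $\Lambda$-Lipschitz and subharmonic, and it has the same plane-like bounds. At a free boundary point $x$ of $\tilde v$ there is $y\in\spt v$ with $v(y)=\Lambda|x-y|$. If $y=x$, every test function for $\tilde v$ is one for $v$. If $y\neq x$, then $\tilde v$ grows at the rate $\Lambda\ge M_0$ toward $y$. So $\tilde v$ is a subsolution.
\end{proof}

\begin{corollary}\label{c:real}
Let $\nu$ be totally irrational and let $\psi$ be smooth with $D\psi(x_0)=\alpha\nu$. If $0<\alpha<Q^*(\nu)$ and $\Delta\psi\le0$, then $\psi$ is super-realizable on small balls around $x_0$. If $\alpha>Q_*(\nu)$ and $\Delta\psi\ge0$, it is sub-realizable on them. Moreover, Theorem \ref{t:B}(b) holds.
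\end{corollary}

\begin{proof}
For realizability, apply Proposition \ref{p:bend} to $\psi(\e\cdot)/\e$.

The first inequality of Theorem \ref{t:B}(b) follows from Propositions \ref{p:family} and \ref{p:bend}. For the second, we first check that the set $A$ of Lemma \ref{l:test} equals $\spt u$. Suppose $u=0$ on $B_{3\rho}(x)$. The function that vanishes on $B_\rho(x)$ and is radial and harmonic outside, with initial slope $m_0$, is a supersolution at every scale. Local minimality in $B_{2\rho}(x)$ gives $u^\e=0$ on $B_\rho(x)$ for small $\e$ in the sequence.

Now suppose $\alpha<Q^*(\nu)$. For small $\delta$ and large $C$, the function $\psi=(1+\delta)\phi-C\phi^2+|x-x_0|^2$ is super-realizable on a small ball $D$ around $x_0$. It exceeds $u$ on $A\cap\partial D$, and $\psi(x_0)=0$. This contradicts Lemma \ref{l:test}(a).
\end{proof}

\section{Local comparison principle}\label{s:lcp}

From now on $n=2$, so that every direction is either rational or totally irrational. We use the coordinates $s=x\cdot\nu^\perp$ and $z=x\cdot\nu$. Fix $\kappa\in(0,1)$. We consider the following two situations, in an open set disjoint from $K$.
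\begin{enumerate}
\item[(Adv)] $u$ and $A$ are as in Lemma \ref{l:test}(a). The function $v$ is a uniform limit of equi-Lipschitz supersolutions $v_j$ at scales $\e_j\to0$. We put $Z=\{v=0\}$ and assume $u\le\kappa v$.
\item[(Rec)] $u$ is as in Lemma \ref{l:test}(b). The function $v$ is a uniform limit of equi-Lipschitz subsolutions $v_j$ at scales $\e_j\to0$, whose supports converge locally to $A$. We put $Z=\{u=0\}$ and assume $v\le\kappa u$.
\end{enumerate}
In both cases $A\cap Z$ is the contact set. The scales $\e_j$ are unrelated to those defining $u$. Translates of $v$ are limits of the same kind, because any vector is approximated by $\e_j\ZZ^2$. So we may place the origin at a contact point.

We will use the fact that a subharmonic $f\ge0$ that vanishes on $\{z<0\}$ also vanishes on $\{z=0\}$. Indeed, at such a point the mean value inequality and upper semicontinuity give $f\le f/2$.

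\subsection{Irrational directions}

\begin{proposition}\label{p:irr}
Assume (Adv) or (Rec), and let $0\in A\cap Z$. If, for some $\rho>0$, $A$ misses $B_\rho(-\rho\nu)$ and $Z$ misses $B_\rho(\rho\nu)$, then $\nu$ is rational.
\end{proposition}

\begin{proof}
Suppose that $\nu$ is irrational. Choose $\rho_i\to0$ so that $v(\rho_i\cdot)/\rho_i\to v_\infty$ locally uniformly, and put $u_i=u(\rho_i\cdot)/\rho_i$. By a diagonal argument, $v_\infty$ is again a limit of super- or subsolutions at vanishing scales. In case (Rec) we may assume that their supports converge to a subset of $\{z\ge0\}$ containing $0$.

(Adv) The function $u_\infty=\limsup^*u_i$ is subharmonic, vanishes on $\{z\le0\}$, and is at most $\kappa v_\infty$. In $\{z>0\}$, $v_\infty$ is superharmonic, and it is positive by Hopf's lemma. Let $\phi$ be the bounded harmonic function in the upper unit half-disc with data $v_\infty$ on the arc and $0$ on the diameter, extended oddly. Then
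\[
u_\infty\le\kappa\phi_+,\qquad\phi\le v_\infty,\qquad\alpha:=\partial_z\phi(0)>0 .
\]
Propositions \ref{p:family} and \ref{p:bend} give $\alpha\le Q^*(\nu)$.

Fix $\alpha'\in(\kappa\alpha,\alpha)$ and put $\psi=\alpha'z+s^2-2z^2$. On a small disc $D$ centered at $0$, $\psi$ is super-realizable by Corollary \ref{c:real}, and $\psi>u_\infty$ on $\partial D\cap\{z\ge0\}$. Hence $\psi>u_i$ on $\partial D\cap\rho_i^{-1}A$ for large $i$. Lemma \ref{l:test}(a), applied to $\rho_i\psi(\cdot/\rho_i)$, gives $\psi(0)>0$. This is false.

(Rec) Let $u_\infty=\liminf_*u_i$. In $\{z>0\}$ it is superharmonic or identically infinite, and $u_\infty\ge cz$ for some $c>0$ by Hopf's lemma. Define $\phi$ as above, with data $\max(v_\infty,\kappa cz)$. Then $v_\infty\le\phi_+$, $\phi\le\kappa u_\infty$, and $\alpha=\partial_z\phi(0)\ge Q_*(\nu)$. For $\alpha'\in(\alpha,\alpha/\kappa)$, the function $\psi=\alpha'z-s^2+2z^2$ is sub-realizable on a small disc $D$. It is less than $u_\infty$ on $\partial D\cap\{\psi\ge0\}$. Lemma \ref{l:test}(b) now gives $u(0)>0$, a contradiction.
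\end{proof}

\subsection{Rational directions}

\begin{proposition}[No contact along a facet]\label{p:facet}
Assume (Adv) or (Rec), and let $\nu$ be rational. Then $A\cap Z\cap\{z=0\}$ has no compact connected component $I=[a,b]\times\{0\}$, $a\le b$, in a neighborhood of which $A\subset\{z\ge0\}$ and $Z\subset\{z\le0\}$.
\end{proposition}

Let $\xi$ generate $\ZZ^2\cap\{z=0\}$ and let $\ell=|\xi|$. We write $\Psi(t)=t+t^2$ and $\Phi(t)=t-t^2$.

\begin{proof}[Proof in case (Adv)]
Suppose that such an $I$ exists, and put $\gamma=\kappa^{1/5}$. In the upper half of a small rectangle around $I$, let $\phi$ be the bounded harmonic function with data $0$ on $\{z=0\}$ and $\gamma^2v$ on the other sides. Extend it oddly. Near $I$ we have
\begin{equation}\label{eq:between}
u\le\gamma^3\phi_+,\qquad v\ge\gamma^{-2}\phi_+,\qquad\alpha(s):=\partial_z\phi(s,0)>0 .
\end{equation}
Choose $r>0$ so small that \eqref{eq:between} and the two inclusions hold near $[a-10r,b+10r]\times\{0\}$, and that
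\begin{equation}\label{eq:osc}
\alpha(s)\ge\gamma\,\alpha(s')\qquad\text{for } s,s'\in[a-10r,b+10r],\ |s-s'|\le10r .
\end{equation}
Below, $\max\alpha$ and $\min\alpha$ refer to this interval.

Proposition \ref{p:thick} gives $\Lambda$-Lipschitz upper $\tau$-barriers $w_j$ with
\[
\hat w_j:=\e_jw_j(\cdot/\e_j)\to\gamma v\ge\gamma^{-1}\phi_+ .
\]
Apply Proposition \ref{p:family} at a point of $I$ where $\alpha$ is largest. By \eqref{eq:between} and \eqref{eq:osc}, we get an upper family $(F_t)$ with slope at least $\max\alpha$. Each $F_t$ is $\xi$-periodic, and we may use the same $\tau$ and $\Lambda$ for it.

Since $I$ is a component, there are $a_1\in(a-r,a)$ and $b_1\in(b,b+r)$ such that $(a_1,0)$ and $(b_1,0)$ are not in $A\cap Z$. We say that such an end is of the \emph{first kind} if $v>0$ there. Otherwise it is of the \emph{second kind}, and then it does not belong to $A$. The test function we construct must leave the line $\{z=0\}$ at an end of the first kind. At an end of the second kind it can stay flat.

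\medskip\noindent\underline{Step 1.} \emph{A lower bound at unit scale.}
Take a smooth convex $g\ge0$ on $[a_1,b_1]$ that vanishes on $[a,b]$. Let it vanish on $(b,b_1]$ if the right end is of the first kind, and be positive there otherwise. Make the corresponding choice on $[a_1,a)$. Put
\[
\psi(s,z)=\Psi\big(\phi(s,z-g(s))\big),\qquad D_1=[a_1,b_1]\times[-r_1,r_1].
\]
If $r_1$ and then $\|g\|_{C^2}$ are small, we have $\Delta\psi>0$ and $\partial_z\psi>0$ near $D_1$, and $\psi\le\gamma v$ on $D_1$. Equality holds on $I$. It can hold only at points $(s,0)$ with $a_1<s<b_1$ and $g(s)=0$.

Let $h_j$ be the least small $h$ such that $\psi(s,z-h)\le\hat w_j$ on $D_1$. Then $h_j\to0$. Along a subsequence, contact occurs at interior points $(s_j,z_j)\to(s_*,0)$, with $g(s_*)=0$. Since $\Delta\psi>0$, we have $\hat w_j(s_j,z_j)=0$, and so $z_j=h_j+g(s_j)$. Therefore
\[
\hat w_j(s,z)\ge\Psi\big(\phi(s,z-z_j+g(s_j)-g(s))\big)\quad\text{on }D_1 .
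\]
The intervals $J_j=\{g\le g(s_j)\}$ converge to $\{g=0\}$, so $g'\to0$ uniformly on $J_j$.

Translate $w_j$ by a lattice vector with bounded $s$-component, so that at unit scale the contact point has height in $[-1,0]$. This does not change the limit of $\hat w_j$. We obtain
\begin{equation}\label{eq:lower}
w_j(s,z)\ge\alpha(\e_js)\,z-o(1).
\end{equation}
This is uniform within any bounded distance of $\e_j^{-1}J_j\times\{0\}$, as long as $\e_js$ stays in a compact subset of $(a_1,b_1)$.

\medskip\noindent\underline{Step 2.} \emph{Locating a step.}
Call a sequence $p_j\in\e_j^{-1}J_j$, defined along a subsequence, \emph{low} if $w_j(p_j,0)$ is bounded. The sequence $s_j/\e_j$ is low.

Suppose the right end is of the first kind. Let $b_*$ be the supremum of the limit points of $\e_jp_j$ over all low sequences. Then $s_*\le b_*<b_1$. Choose $b_2\in(b_*,b_1)$ with $b_2<b_*+r$. Pass to a subsequence that carries a low sequence $p_j^+$ with $\lim\e_jp_j^+\in(b_2-r,b_2)$. By the definition of $b_*$,
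\begin{equation}\label{eq:high}
w_j(b_2/\e_j,0)\to\infty .
\end{equation}
If the right end is of the second kind, put $b_2=\max J_j\ge b$ instead.

Along the subsequence just chosen, define $a_2$ in the same way on the left, together with $p_j^-$ if that end is of the first kind. For large $j$ we have $[a_2,b_2]\subset J_j$, and this interval contains $\e_jp_j^\pm$. The points $\e_jp_j^\pm$ stay a positive distance away from any endpoint $a_2$ or $b_2$ that comes from an end of the first kind.

\medskip\noindent\underline{Step 3.} \emph{The test function and the constants.}
Let
\[
\chi(s)=(s-b_2-r)_+^3+(a_2-r-s)_+^3,\qquad\tilde\phi(s,z)=\Phi\big(\gamma^2\phi(s,z+\theta\chi(s))\big),
\]
where a term of $\chi$ is omitted if its end is of the second kind. Let $D=(a_3,b_3)\times(-r_2,r_2)$. Here $b_3=b_2+2r$ for an end of the first kind, $b_3=b_1$ for an end of the second kind, and $a_3$ is defined likewise.

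For small $r_2$ and all small $\theta>0$, we have $\Delta\tilde\phi<0$ and $\partial_z\tilde\phi>0$ near $\overline D$. Also $\tilde\phi>u$ on $A\cap\partial D$. For $z>0$ this follows from \eqref{eq:between}. For $z=0$ the point is either outside $A$, or satisfies $\chi>0$ and $u=0$. Finally, let $s_0$ be the point of $[a,b]$ nearest to $s_*$. Then $|s_0-s_*|<r$, so $(s_0,0)\in A\cap D$ and $\tilde\phi(s_0,0)=0$. By Lemma \ref{l:test}(a), we reach a contradiction once we show that \emph{$\tilde\phi$ is super-realizable for some small $\theta>0$}.

For a right end of the first kind, put
\[
\beta=\min_{|s-b_2|\le2r}\alpha(s),\qquad C_0=1+\Lambda\ell+\sup_jw_j(p_j^+,0),\qquad
\Theta_C(z)=\big(C+\beta z_+-\tfrac{m_0}2z_-\big)_+ ,
\]
where $z_-=\max(-z,0)$. For $C\ge C_0$, the function $\Theta_C$ is an upper $\tau$-barrier away from $\{z=0\}$, and $\Theta_C\ge\beta z_+$. With $C_1=C_0/\beta+2C_0/m_0$ we have $\Theta_{C_0}\le\beta(z+C_1)_+$. Make the same definitions for a left end of the first kind, and take $C_1$ large enough for both ends. (If neither end is of the first kind, put $C_1=0$.) Choose $k\in\ZZ^2$, and then $F=F_t$ with $t$ large, so that
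\begin{equation}\label{eq:F}
d:=k\cdot\nu\ge C_1+1,\qquad F\ge(\max\alpha)(z+d+C_1)_+ .
\end{equation}

Put $\rho=z+\theta\chi(\e s)/\e$ and $\tilde\phi_\e=\tilde\phi(\e\cdot)/\e$. Where $\rho$ is bounded, $\tilde\phi_\e=\gamma^2\alpha(\e s)\rho+o(1)$ as $\e\to0$. We will construct an approximate barrier $w$, for $\e s$ in a neighborhood of $[a_3,b_3]$, such that
\begin{equation}\label{eq:goal}
\gamma\,\alpha(\e s)(\rho-2)_+\le w\le B_0(\rho+B_0)_+ ,
\end{equation}
where $B_0$ depends only on $F$ and $d$. This gives the growth bounds of Proposition \ref{p:glue}(a) for $\tilde\phi_\e$, with $\mu=1/\gamma$ and a constant $B$ independent of $j$, $\theta$ and $\e$. Fix the corresponding $H$ and $\sigma$, and put $H'=H/(\gamma^2\min\alpha)+3d+10$.

All functions below are considered on the strip $\{|z|\le H'\}$ or its translates. The remaining parameters are chosen in the order $N_1$, $N$, $j$, $\theta$, and only then does $\e$ tend to $0$.

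\medskip\noindent\underline{Step 4.} \emph{Repeatable blocks.}
Call $[s_1,s_2]$ a \emph{block} of a function $f$ if $s_2-s_1\ge10$ is a multiple of $\ell$ and
\[
|f(s+s_2-s_1,z)-f(s,z)|\le\sigma/4\qquad\text{for }|s-s_1|\le5 .
\]
We use this for functions between $0$ and $F$ whose Lipschitz constants are independent of $N$ and $j$. By the Arzel\`a--Ascoli theorem and the pigeonhole principle, there is $N_1\ge10$ such that every interval of length $N_1$ contains a block of any such function, with margins of length $5$.

To \emph{repeat} a block is to cut the strip at $s_2$ and insert copies of the block. All the shifts involved are lattice translations, and a disc of radius $2$ meets at most one seam. So repeating disjoint blocks increases the error of an approximate barrier by at most $\sigma/4$, \emph{however many copies are inserted}. Every interval of length $10$ reappears intact in the result.

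For a large integer $N$, consider the upper $\tau$-barrier
\[
Y=\min\Big(F,\ \min_{|i|\le N}w_j(\cdot+i\xi)\Big),\qquad s\in\mathcal I:=[\,a_2/\e_j-N\ell,\ b_2/\e_j+N\ell\,].
\]
For a right end of the first kind, write $p=p_j^+$ and set
\[
Y^+=\min\big(Y,\Theta_{C(s)}(z)\big),\qquad C(s)=C_0+\tfrac\sigma8\big(|s-p|-N_1\big)_+ .
\]
Take $N\ge10N_1$ so large that $\Theta_{C(s)}\ge F$ when $|s-p|\ge N\ell/4$. In that range $Y^+=Y$. For $|s-p|\le N\ell/2$ we have $Y(s,0)<C_0$. So in this second range $\min(Y,\Theta_C)$ is an upper $\tau$-barrier for every constant $C\ge C_0$. Freezing $C(s)$ at the center of each disc shows that $Y^+$ is an upper $\tau$-barrier up to error $\sigma/4$. Moreover,
\begin{equation}\label{eq:lowform}
Y^+\le\beta(z+C_1)_+\qquad\text{for }|s-p|\le N_1 .
\end{equation}
Define $Y^-$ in the same way. For an end of the second kind, put $Y^\pm=Y$.

Now fix one large $j$, with $\e_jN\ell<r/10$, for which two things hold. First, by \eqref{eq:lower},
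\begin{equation}\label{eq:Y}
\alpha(\e_js)(z-1)_+\le Y\le F .
\end{equation}
Second, $Y^+=Y^-=F$ on the last $10$ units of $\mathcal I$ at each end of the first kind. This holds by \eqref{eq:high} and the Lipschitz bound.

\medskip\noindent\underline{Step 5.} \emph{Stretching.}
Divide $\mathcal I$ into intervals with lengths between $N_1$ and $r/\e_j$. In each one choose a block of $\min(Y^+,Y^-)$. For small $\e$, repeat these blocks and translate by a multiple of $\xi$, so that
\begin{itemize}
\item each interior division point $s$ moves to $\e_js/\e+O(1)$;
\item the endpoints of $\mathcal I$ move to $(a_2-r)/\e+O(1)$ and $(b_2+r)/\e+O(1)$.
\end{itemize}
Call the result $S_0$. It is an upper $\tau$-barrier up to error $\sigma/2$. A point $s$ of the new strip is a copy of a point $s'\in\mathcal I$ with $|\e s-\e_js'|\le3r$. From \eqref{eq:osc}, \eqref{eq:Y} and $\Theta_C\ge\beta z_+$ we get
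\[
\gamma\,\alpha(\e s)(z-1)_+\le S_0\le F .
\]
If the right end is of the second kind, then $b_2+r>b_1$, so $S_0$ already extends beyond $D/\e$ on that side. The same applies on the left.

\medskip\noindent\underline{Step 6.} \emph{The staircase.}
Suppose the right end is of the first kind. Choose a block of $Y^+$ in $[p-N_1,p]$. Keep $Y^+$ from this block to the right end of $\mathcal I$. Extend it to the left by repeating the block forever, and to the right by $F$. The result $S$ is an upper $\tau$-barrier up to error $\sigma/2$. By \eqref{eq:lowform} and \eqref{eq:Y},
\[
\beta(z-1)_+\le S\le F,\qquad S\le\beta(z+C_1)_+\ \text{ for }s\le p,\qquad S=F\ \text{ for }s\ge p+L .
\]
The length $L$ depends on the fixed index $j$, but not on $\theta$ or $\e$.

Let $c_0$ be the right endpoint of $S_0$. For $i\ge1$ define $c_i>c_0$ by $\theta\chi(\e c_i)=\e id$. Fix $\theta$ so small that, for small $\e$, we have $c_{i+1}-c_i\ge L+\ell+20$ whenever $\e c_i\le b_2+4r$. For $i\ge1$, let $S_i$ be a translate of $S(\cdot+ik)$ by a multiple of $\xi$, chosen so that
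\[
S_i=F(\cdot+ik)\ \text{ for }s\ge c_i-10,\qquad S_i\le\beta(z+id+C_1)_+\ \text{ for }s\le c_{i-1}.
\]
Everywhere we have $\beta(z+id-1)_+\le S_i\le F(\cdot+ik)$.

By \eqref{eq:lowform}, there is an interval $[c_{-1}-10,c_{-1}]$ on which $S_0\le\beta(z+C_1)_+$, with $b_2-5r\le\e c_{-1}$ and $c_{-1}<c_0-10$. On this interval $S_0\le S_1$, by \eqref{eq:F}. Define
\[
w=S_0\ \text{ for }s\le c_{-1},\qquad w=\min(S_i,S_{i+1})\ \text{ for }c_{i-1}-10\le s\le c_i\quad(i\ge0),
\]
up to $\e s=b_2+3r$. For $i\ge0$ and $c_i-10\le s\le c_i$, \eqref{eq:F} gives
\[
S_i\ \ge\ \beta\big(z+(i+1)d+C_1\big)_+\ \ge\ S_{i+1},\qquad
S_{i+2}\ \ge\ \beta\big(z+(i+2)d-1\big)_+\ \ge\ S_{i+1}.
\]
So consecutive formulas agree on overlaps of length $10$, and $w$ is an upper $\tau$-barrier up to error $\sigma/2$. For $i\ge1$, on $[c_{i-1},c_i]$ we have $z+(i-1)d\le\rho\le z+id$. Together with \eqref{eq:osc}, this gives \eqref{eq:goal}. It also shows that the translated strips cover the $2$-neighborhood of the layer $\{|\tilde\phi_\e|<H\}$.

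If the left end is of the first kind, treat it in the same way. Where the first steps of both staircases are present, take the minimum of both with $S_0$. Each of these steps is at least $S_0$ where it is introduced, and neither reaches the opposite endpoint of $S_0$. So the two constructions do not interfere.

Proposition \ref{p:glue}(a) now shows that $\tilde\phi$ is super-realizable. This is the contradiction required in Step 3.
\end{proof}

\begin{proof}[Proof in case (Rec)]
We use the same construction with maxima in place of minima. The changes are as follows. By Hopf's lemma, $u\ge cz$ near $I$ for some $c>0$. Define $\phi$ with data $\gamma^{-2}\max(v,\kappa cz)$, so that
\[
v\le\gamma^2\phi_+,\qquad u\ge\gamma^{-3}\phi_+ .
\]
The $w_j$ are now lower barriers, with $\hat w_j\to v/\gamma\le\gamma\phi_+$ and $\spt\hat w_j\to A$. Applying Proposition \ref{p:family}(b) at a point of $I$ where $\alpha$ is smallest gives a lower family with slope at most $\min\alpha$. An end is of the first kind if it is not in $A$. At an end of the second kind, $u>0$.

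\smallskip\noindent\underline{Step 1.} Use $\psi=\Phi(\phi(s,z+g(s)))$. Let $h_j$ be the least small $h$ with $\hat w_j\le\psi(s,z+h)$ on $D_1\cap\spt\hat w_j$. Again $h_j\to0$ and contact occurs at interior points. Since $\Delta\psi<0$, these are zeros of $\hat w_j$, and $z_j=-h_j-g(s_j)$. Normalize their height at unit scale to lie in $[0,1]$. Then \eqref{eq:lower} becomes $w_j\le(\alpha(\e_js)z+o(1))_+$.

\smallskip\noindent\underline{Step 2.} Call $p_j$ low if $\dist((p_j,0),\spt w_j)$ is bounded. Then \eqref{eq:high} is replaced by the statement that $w_j=0$ within any fixed distance of $(b_2/\e_j,0)$, for large $j$.

One further argument is needed at a low sequence $p_j^\pm$. Along a subsequence, the translates of $w_j$ by the nearest multiples of $\xi$ converge to a lower barrier $W\le Cz_+$. By Lemma \ref{l:basic}(i), $W\not\equiv0$. By Lemma \ref{l:growth}, $\sup_sW(s,z)\ge c_1z-C$ with $c_1>0$. For $|z|\le H'$ this supremum is nearly attained in a bounded range of $s$. Hence there is $C_0$, \emph{independent of $H'$}, such that for large $N$ and then large $j$,
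\begin{equation}\label{eq:reclow}
\max_{|i|\le N}w_j(\cdot+i\xi)\ge2\qquad\text{for }|s-p_j^\pm|\le N\ell/2,\quad C_0\le z\le H'.
\end{equation}

\smallskip\noindent\underline{Step 3.} Take $\tilde\phi=\Psi(\gamma^{-2}\phi(s,z-\theta\chi(s)))$ and $\rho=z-\theta\chi(\e s)/\e$. A point of $\partial D\cap\{\tilde\phi\ge0\}$ either has $z>0$ or is an end of the second kind. In both cases $\tilde\phi<u$ there. Since $u(s_0,0)=\tilde\phi(s_0,0)=0$, by Lemma \ref{l:test}(b) it suffices to show that $\tilde\phi$ is sub-realizable. Put
\[
\beta=\max_{|s-b_2|\le2r}\alpha(s),\qquad\Theta_C=\beta(z-C)_+,\qquad d\ge C_0+1,\qquad F\le(\min\alpha)(z-d-C_0)_+ ,
\]
where $F=F_t$ with $t$ very negative. The goal \eqref{eq:goal} becomes
\[
B_0^{-1}(\rho-B_0)_+\le w\le\gamma^{-1}\alpha(\e s)(\rho+2)_+ .
\]

\smallskip\noindent\underline{Steps 4--6.} Put $Y=\max(F,\max_{|i|\le N}w_j(\cdot+i\xi))$ and $Y^+=\max(Y,\Theta_{C(s)})$. By \eqref{eq:reclow}, for $|s-p|\le N\ell/2$ and $C\ge C_0$ we have $Y>\Theta_C$ wherever $z\ge C$ and $\Theta_C\le1$. So $\max(Y,\Theta_C)$ is a lower $\tau$-barrier in that range. For $|s-p|\ge N\ell/4$, $\Theta_{C(s)}$ vanishes on the strip. The stretching is unchanged.

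The steps $S_i$ are now translates of $S(\cdot-ik)$. They satisfy $F(\cdot-ik)\le S_i\le\beta(z-id+1)_+$ everywhere, and $S_i\ge\beta(z-id-C_0)_+$ for $s\le c_{i-1}$. On the overlaps $[c_i-10,c_i]$, $i\ge0$, we have
\[
S_i\le\beta\big(z-(i+1)d-C_0\big)_+\le S_{i+1},\qquad S_{i+2}\le\beta\big(z-(i+2)d+1\big)_+\le S_{i+1},
\]
and $S_1\le\beta(z-C_0)_+\le S_0$ where $S_1$ is introduced. So the functions $\max(S_i,S_{i+1})$ fit together, and Proposition \ref{p:glue}(b) applies with $\mu=1/\gamma$.
\end{proof}

\section{Homogenization}\label{s:hom}

\subsection{Detachment}

After a small translation, any contact takes one of the two forms excluded in Section \ref{s:lcp}. The next lemma is a version of the constancy lemma used for crystalline curvature flow \cite{GG}. Compare also the planar comparison argument in \cite{FS}.

\begin{lemma}\label{l:geom}
Let $A\subset\RR^2$ be compact and $Z\subset\RR^2$ closed, with $\dist(A,Z)=r>0$. Put $T=\{x-y:x\in A,\ y\in Z\}$. There are a point $q\in B_{2r}\cap\partial T$, a point $x_0\in A\cap(Z+q)$ and a direction $\nu$ such that, with the origin moved to $x_0$, one of the following holds.
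\begin{enumerate}
\item[(i)] $\nu$ is irrational, $A$ misses a disc $B_\rho(-\rho\nu)$, and $Z+q$ misses $B_\rho(\rho\nu)$.
\item[(ii)] $\nu$ is rational, and near the component of $A\cap(Z+q)\cap\{z=0\}$ containing $0$ we have $A\subset\{z\ge0\}$ and $Z+q\subset\{z\le0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $T$ is closed. For $h\in B_{r/2}$ let $\rho(h)=\dist(h,T)\in(r/2,3r/2)$. Write a nearest point as $q=h+\rho(h)\nu=x_0-y_0$, with $x_0\in A$ and $y_0\in Z$. The sets $A-y_0$ and $x_0-Z$ lie in $T$, so they miss $B_{\rho(h)}(h)$. This gives the two discs in (i). So (i) holds if $\nu$ is irrational for some choice of $h$ and $q$.

Otherwise, the relatively closed sets $\{h:h+\rho(h)\nu\in T\}$, with $\nu$ rational, cover $B_{r/2}$. By Baire's theorem one of them contains a disc. On this disc $\partial_\nu\rho=-1$. Since $\rho$ is $1$-Lipschitz, $\rho(h)=\mathrm{const}-h\cdot\nu$ there. Let $h_0$ be the center of the disc and $q=h_0+\rho(h_0)\nu$. Moving $h$ perpendicularly to $\nu$ shows that $T\subset\{(\cdot-q)\cdot\nu\ge0\}$ near $q$. Hence $(x-y)\cdot\nu\ge0$ whenever $x\in A$ and $y\in Z+q$ are close enough to each other. Taking $y$, and then $x$, on the component gives (ii).
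\end{proof}

\begin{proposition}[Detachment]\label{p:detach}
Let $v$ be a uniform limit of $u^{\e_j}_{\lambda'}$ along some sequence $\e_j\to0$. For advancing solutions and $\lambda<\lambda'$, we have $\limsup_{\e\to0}u^\e_\lambda\le v$. For receding solutions and $\lambda>\lambda'$, we have $\liminf_{\e\to0}u^\e_\lambda\ge v$.
\end{proposition}

\begin{proof}
\underline{Advancing case.} Fix $\kappa\in(\lambda/\lambda',1)$. Choose $r>0$ so that $\kappa v\ge\lambda$ within distance $2r$ of $K$. Put $Z=\{v=0\}$ and $O=\{\dist(\cdot,Z)>r\}$. Let $U^\e$ be the advancing obstacle solution for $O$ at height $\lambda$. Define $u$ and $A$ from $U^\e$ as in Lemma \ref{l:test}(a), using \emph{all} $\e\to0$. Then $\dist(A,Z)\ge r$. With $T$ as in Lemma \ref{l:geom}, we claim that
\begin{equation}\label{eq:mp}
u\le\kappa\,v(\cdot-q)\qquad\text{for }q\in B_{2r}\setminus T .
\end{equation}
Indeed, $u-\kappa v(\cdot-q)$ is upper semicontinuous. It is nonpositive outside $A$, on $K$, and on $K+q$. It is subharmonic near every other point of $A$, because $v(\cdot-q)>0$ on $A$. The maximum principle gives \eqref{eq:mp}. By continuity of $v$, it extends to $q\in B_{2r}\cap\partial T$.

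Suppose $\dist(A,Z)=r$, and take $q$ from Lemma \ref{l:geom}. The set $Z+q$ is disjoint from $K$ and from $K+q$. So $u$ and $v(\cdot-q)$ satisfy (Adv) near their contact set. Alternative (i) contradicts Proposition \ref{p:irr}, and alternative (ii) contradicts Proposition \ref{p:facet}.

Thus $A$ is a compact subset of $O$, and $\spt U^\e\subset O$ for all small $\e$. Then $U^\e$ is a supersolution in $\RR^2$, so $u^\e_\lambda\le U^\e$. Now use \eqref{eq:mp} with $q=0$.

\smallskip\noindent\underline{Receding case.} Fix $\kappa\in(\lambda'/\lambda,1)$. Choose $r>0$ so that $\kappa\zeta_\lambda\ge\lambda'$ within distance $2r$ of $K$. Pass to a subsequence along which $\spt u^{\e_j}_{\lambda'}$ converges to a compact set $A$, and put $O=\{\dist(\cdot,A)<r\}$. Let $U^\e$ be the receding obstacle solution for $O$ at height $\lambda$. Put $u=\liminf_*U^\e\ge\zeta_\lambda$ and $Z=\{u=0\}$.

By the maximum principle, each component of $\{u^{\e_j}_{\lambda'}>0\}$ meets $K$. Hence every $x\in O$ is joined to $K$ by a path in $O$. Take a smooth open set $O'\Subset O$ containing $K$ and this path. The harmonic function in $O'\setminus K$ with data $\lambda$ on $K$ and $0$ outside $O'$ is a competitor at every scale. So $u(x)>0$, and $\dist(A,Z)\ge r$.

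The maximum principle gives $v(\cdot+q)\le\kappa u$ for $q\in B_{2r}\setminus T$, and hence for $q\in B_{2r}\cap\partial T$. If $\dist(A,Z)=r$, then Lemma \ref{l:geom} contradicts Proposition \ref{p:irr} or \ref{p:facet}, applied in case (Rec) to $u$ and $v(\cdot+q)$. Thus $u>0$ on $\overline O$, and so $U^\e>0$ on $\overline O$ for all small $\e$. Then $U^\e$ is a subsolution in $\RR^2\setminus K$. It follows that $\liminf u^\e_\lambda\ge u\ge v$.
\end{proof}

\subsection{Convergence}\label{s:conv}

\begin{proof}[Proof of Theorem \ref{t:A}]
Write $\overline u_\lambda=\limsup_{\e\to0}u^\e_\lambda$ and $\underline u_\lambda=\liminf_{\e\to0}u^\e_\lambda$. By (F3) these functions are Lipschitz and compactly supported. At any given point, each of them is attained along a uniformly convergent sequence. So Proposition \ref{p:detach} gives $\overline u_\lambda\le\underline u_{\lambda'}$ for $\lambda<\lambda'$, for both kinds of solution. This is (a).

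By (a), the open intervals $\big(\int\underline u_\lambda,\int\overline u_\lambda\big)$ are pairwise disjoint. Only countably many can be nonempty. For every other $\lambda$ we have $\underline u_\lambda=\overline u_\lambda$, and (F3) makes the convergence uniform. This is (b).

For (c), let $K$ be star-shaped about $x_0$. Choose $x_\e\in\e\ZZ^2$ with $|x_\e-(1-1/t)x_0|\le2\e$. The function $t\,u^\e_\lambda(x/t+x_\e)$ solves the problem at scale $t\e$ and height $t\lambda$ for the set $t(K-x_\e)$. This set is a translate, by $O(\e)$, of the dilate $K_t=x_0+t(K-x_0)$. Write $\delta_t(x)=x_0+(x-x_0)/t$.

For advancing solutions take $t>1$, so that $K\subset K_t$, and fix $\lambda'\in(\lambda,t\lambda)$. By the Lipschitz bound, the rescaled function exceeds $\lambda'$ on $K$ for small $\e$. Its minimum with $\lambda'$ is therefore a competitor for $u^{t\e}_{\lambda'}$. With (a), this gives
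\[
\overline u_\lambda\le\underline u_{\lambda'}\le t\,\underline u_\lambda\circ\delta_t .
\]
Let $t\downarrow1$.

For receding solutions take $t<1$, so that $K_t\subset K$, and fix $\lambda'\in(t\lambda,\lambda)$. Since $\zeta_{\lambda'}>t\lambda$ in a neighborhood of $K$, the maximum of $\zeta_{\lambda'}$ and the rescaled function is a competitor for $u^{t\e}_{\lambda'}$ when $\e$ is small. Hence
\[
\underline u_\lambda\ge\overline u_{\lambda'}\ge t\,\overline u_\lambda\circ\delta_t .
\]
Let $t\uparrow1$. In both cases $\underline u_\lambda=\overline u_\lambda$.
\end{proof}

\end{document}
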